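# Stable inflation in general Bianchi I cosmology with nonminimally coupled Einstein–Maxwell gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Maxwell field with the curvature couplings $\alpha RA^2$ and $\beta R_{\mu\nu}A^\mu A^\nu$ in a general, non-diagonal Bianchi I spacetime, allowing the spatial vector potential to change direction. For all couplings off three degenerate curves we determine in closed form every stable expanding critical point, with its eigenvalues. There is at most one, up to rotations and reflections. The parallel and perpendicular configurations reported to be stable by Ghaffarnejad and Gholipour are solved exactly and are never sinks. Stable anisotropic inflation does occur when the potential is tilted from the principal axes of the expansion. For $|\beta-1|>|\alpha+1|$ we determine the fate of almost every solution. In particular, at $(\alpha,\beta)=(5/24,-1/2)$ almost every solution bounces and approaches an explicit, exponentially inflating metric. We also prove that every inflating sink requires a ghost among the homogeneous modes.

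## 1 Introduction

The large-scale isotropy of the universe is usually attributed to inflation, and the Bianchi models are the simplest setting in which to test this. Wald [2] showed that a cosmological constant isotropizes expanding Bianchi I models when matter obeys the usual energy conditions. Vector fields can evade his theorem, as Ford [3] observed. Turner and Widrow [4] used the couplings $RA^2$ and $R_{\mu\nu}A^\mu A^\nu$ to generate magnetic fields, and the first of these was later applied to inflation [5]. Koivisto and Mota [6] found scaling solutions for spacelike vectors. Watanabe, Kanno and Soda [7] obtained anisotropic inflation from a gauge field coupled to an inflaton.

More recently, Bianchi I solutions with a Ricci coupling have been studied in bumblebee gravity [8]. Himmetoglu, Contaldi and Peloso [9] found ghosts in models with the $RA^2$ coupling. De Felice and Hell [10] and van de Bruck et al. [11] found extra and strongly coupled modes when both couplings are present. In these works the spatial part of the background vector, when present, lies along a principal axis of the expansion.

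The closest work is that of Ghaffarnejad and Gholipour [1]. They asked whether the two couplings alone can produce stable inflation. They took a cylindrically symmetric metric with the potential parallel or perpendicular to the axis. Sampling $\beta/\alpha$ numerically, they reported stable de Sitter critical points.

We answer their question analytically, with no symmetry beyond homogeneity and no restriction to exponential expansion. Their configurations turn out not to be sinks. We find the actual sinks, which to our knowledge are new, and prove a global convergence theorem on half of the coupling plane.

Three tools are borrowed. The reduced equations have the Euler–Arnold form [12]. The role of invariant rays and of the nilpotent cone is known from work on incomplete geodesics of Lie groups [13]. Reading eigenvalues from homogeneous first integrals goes back to Yoshida [14].

Section 2 defines the model, and Section 3 reduces its Bianchi I equations to a quadratic system. Section 4 contains the solutions and their stability, and Section 5 concludes. Two calculations are placed in appendices.

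## 2 The Model

The action of [1] is

$$I=\int d^4x\sqrt{-g}\,\Big\{-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac\alpha2RA^2+\tfrac\beta2R_{\mu\nu}A^\mu A^\nu\Big\}.\tag{2.1}$$

It has no separate Einstein–Hilbert term. Our signature is $(-+++)$, with $R>0$ in de Sitter space. Reference [1] defines the Ricci tensor with the opposite sign, so our $\alpha,\beta$ equal theirs. The vector equation is

$$\nabla_\mu F^{\mu\nu}+\alpha RA^\nu+\beta R^\nu{}_\mu A^\mu=0.\tag{2.2}$$

We use the polynomials

$$\Delta=2\alpha+2\beta-\beta^2,\quad W=\Delta+4\alpha,\quad D=W+4\alpha(3\alpha+\beta),\quad T=W-6\alpha\beta.\tag{2.3}$$

**Throughout we assume $\alpha\Delta D\ne0$.** This says that the kinetic form of the homogeneous modes is nondegenerate. We also define

$$P=\frac{2\alpha(\alpha+\beta)}\Delta,\quad S=\frac{2\alpha(2+\alpha-\beta)}\Delta,\quad C=1+\frac{2\alpha^2}\Delta,\quad Z=-\frac{2W}D,\tag{2.4}$$

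which satisfy $PS=C^2-1$, and

$$\gamma=CZ,\qquad \kappa=3+2\gamma,\qquad \Gamma=1+\gamma+\tfrac29Z^2.\tag{2.5}$$

## 3 Bianchi I cosmology

Take

$$ds^2=-dt^2+h_{ij}(t)\,dx^idx^j,\qquad A=A_i(t)\,dx^i\ne0,\tag{3.1}$$

with arbitrary $h_{ij}$ and $A_i$. As in [1], $A_t=0$. The symmetry $x^i\to-x^i$, $A\to-A$ fixes (3.1) and reverses the $t$ component of (2.2) and the $ti$ components of the metric equation. These therefore hold identically. The other equations follow from the reduced action with a lapse.

Write $h=E^TE$ and $A_i=e^\psi E_{1i}$, so that the rows of $E$ form an orthonormal coframe whose first member points along $A$. Put

$$X=\dot EE^{-1}=\begin{pmatrix}X_{11}&k^T\\ l&X_\perp\end{pmatrix},\quad K=\tfrac12(X+X^T),\quad H=\tfrac13\operatorname{tr}K,\quad p=\dot\psi,$$

$$\Phi=e^{2\psi}\sqrt h,\qquad \theta=\dot\Phi/\Phi=3H+2p.$$

Here $K$ is the expansion tensor and $H$ is the mean Hubble rate. The antisymmetric part of $X_\perp$ is $\omega\varepsilon$, where $\varepsilon$ generates rotations about $A$. The rate $\omega$ can be chosen freely by rotating the frame.

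We have $R=6\dot H+9H^2+\operatorname{tr}K^2$ and, in coordinate components, $\sqrt h\,R^i{}_j=\frac d{dt}(\sqrt h\,K^i{}_j)$. Integration by parts turns the last term of (2.1) into $-\beta\sqrt h\,(\dot A-KA)\cdot KA$. The Lagrangian becomes $\Phi Q$ divided by the lapse, where

$$Q=\tfrac12(p+X_{11})^2+\tfrac12|k|^2+\tfrac\alpha2\big(\operatorname{tr}K^2-9H^2-12pH\big)-\beta\Big(pX_{11}+\tfrac14|k|^2-\tfrac14|l|^2\Big).\tag{3.2}$$

Define momenta by $dQ=\alpha\operatorname{tr}(J\,dX)+\Pi\,dp$, that is,

$$J=K-\theta\mathbb 1+\frac1\alpha\begin{pmatrix}X_{11}+(1-\beta)p&\frac\beta2l^T\\(1-\frac\beta2)k&0\end{pmatrix},\qquad \Pi=p+(1-\beta)X_{11}-6\alpha H.\tag{3.3}$$

A variation $\delta E=GE$ gives $\delta X=\dot G+[G,X]$. Varying the lapse, $E$ and $\psi$ therefore gives

$$Q=0,\qquad \dot J=[X,J]-\theta J,\qquad \dot\Pi=-\theta\Pi.\tag{3.4}$$

Identify the plane orthogonal to $A$ with $\mathbb C$, so that $\varepsilon$ acts on it as $i$. Write

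$$J-\tfrac13(\operatorname{tr}J)\mathbb 1=\begin{pmatrix}j&u^T\\ v&-\frac j2\mathbb 1+\hat b\end{pmatrix},$$

where the symmetric traceless matrix $\hat b$ acts as $x\mapsto b\bar x$. The state is $z=(j,u,v,b,\operatorname{tr}J,\Pi)\in\mathbb R^9$.

We now invert (3.3). The transverse shear is $\hat b$, and

$$k=Pv-(C-1)u,\qquad l=Su-(C-1)v.$$

Moreover $\alpha\operatorname{tr}J-\Pi=\beta X_{11}-(6\alpha+\beta)p$ and $J_{11}-\operatorname{tr}J=X_{11}+3H+4p$. So $\Pi=\operatorname{tr}J=0$ means that $(X_{11},p,H)=(6\alpha+\beta,\ \beta,\ T/6\alpha)\,s$ for some $s$, and then $j=Ds/2\alpha$. Since $D\neq0$, the state determines all velocities except $\omega$. We obtain

$$Y:=X-J-\theta\mathbb 1=\begin{pmatrix}\zeta&\xi^T\\ \eta&\omega\varepsilon\end{pmatrix},\qquad \xi=Pv-Cu,\quad \eta=Su-Cv,\tag{3.5}$$

with $\zeta$ linear in $(j,\operatorname{tr}J,\Pi)$. When $\Pi=\operatorname{tr}J=0$,

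$$\zeta=Zj,\qquad H=\frac{T}{3D}\,j,\qquad \theta-H=\frac{2W}{3D}\,j.\tag{3.6}$$

Since $[X,J]=[Y,J]$, the evolution equations are

$$\dot z=\mathcal F(z)+\omega\mathcal Rz-\theta z,\qquad \mathcal Rz=(0,iu,iv,2ib,0,0),\tag{3.7}$$

where the nonzero components of $\mathcal F$ are

$$\begin{aligned}\mathcal F_j&=P|v|^2-S|u|^2,&\mathcal F_u&=\zeta u-\tfrac32j\xi+b\bar\xi,\\ \mathcal F_b&=\tfrac12(Su^2-Pv^2),&\mathcal F_v&=-\zeta v+\tfrac32j\eta-b\bar\eta.\end{aligned}\tag{3.8}$$

The field $\mathcal F$ is quadratic, rotation invariant and divergence free. It preserves $\Pi$ and the spectrum of $J$. It also preserves $Q$, because $\operatorname{tr}(X[X,J])=0$.

## 4 Metric solutions for long wavelength EM fields

A *critical point* is a nonzero state with $Q=0$ that evolves only by rescaling and rotation:

$$\mathcal F(z)+\omega\mathcal Rz=\mu z\tag{4.1}$$

for some $\omega,\mu$. Then $\dot H=(\mu-\theta)H$, so the deceleration parameter is the constant

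$$q=-1-\dot H/H^2=(\theta-H-\mu)/H.\tag{4.2}$$

For $H>0$, inflation means $q<0$, and the de Sitter epoch of [1] is $q=-1$.

Let $L=d\mathcal F+\omega\mathcal R$ at the critical point. Homogeneity, rotation invariance, conservation of $Q$ and zero divergence give

$$Lz=2\mu z-\omega\mathcal Rz,\quad L\mathcal Rz=\mu\mathcal Rz,\quad dQ\circ L=-\mu\,dQ,\quad \operatorname{tr}L=0.\tag{4.3}$$

Modulo rescaling and rotation, the Jacobian of the constrained system is $L-\mu$ acting on

$$\mathcal V=\ker dQ/\operatorname{span}(z,\mathcal Rz).$$

As in [1], the point is *stable*, or a *sink*, if all eigenvalues of the Jacobian have negative real part. A sink attracts all nearby solutions of the nonlinear normalized system at an exponential rate.

If $\mathcal Rz\ne0$, then $\dim\mathcal V=6$ and by (4.3) the eigenvalues sum to $-8\mu$. If $\mathcal Rz=0$, then $\mu=0$ and they sum to zero. Hence **every sink has $\mu>0$**.

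### 4.1 Metric solutions for an aligned potential

Call a state *aligned* if $A$ is an eigenvector of $K$ and $\dot A$ is parallel to $A$. This means $k=l=0$, or equivalently $u=v=0$. Both cases of [1] are aligned.

For these states $\mathcal F=0$, so $z=z_0/(1+\theta_0t)$. In principal axes, the scale factors and the field are

$$a_i=(1+\theta_0t)^{H_i/\theta_0},\qquad |A|\propto(1+\theta_0t)^{p_0/\theta_0},\qquad \theta_0=\textstyle\sum_iH_i+2p_0.\tag{4.4}$$

For $\theta_0=0$ the powers become exponentials. The constants obey only the constraint

$$\tfrac12(p_0+H_1)^2=\alpha\textstyle\sum_{i<i'}H_iH_{i'}+2\alpha p_0\sum_iH_i+\beta p_0H_1.$$

All these solutions have $\mu=0$, which proves the following.

**Theorem 1.** *Every aligned solution has the form (4.4). Its ratio of shear to expansion is constant, and it is not a sink.*

This contradicts the stability claims of [1]. The disagreement begins with the reduced equations. For example, in the notation of [1], equation (2.2) gives $A_x$ the friction coefficient $\dot a+4\dot b$, whereas Eq. (4.4) of [1] uses $3\dot a$.

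### 4.2 Metric solutions for a tilted potential

Let $\mu\ne0$. Then (4.1) says that $\Pi=0$ and $[Y,J]=\mu J$. Multiplying by powers of $J$ and taking traces shows that $J$ is nilpotent.

By (3.6), $H\ne0$ requires $T\ne0$ and $j\ne0$. We divide $z,\omega,\mu$ by $j$, so that $j=1$, and write $m=\mu/j$. Define

$$U=S|u|^2,\quad V=P|v|^2,\quad u\bar v=w+in,\quad M=w^2+n^2.$$

The conditions $\operatorname{tr}J^2=0$ and $Q=\frac\alpha2\operatorname{tr}(JY)=0$, together with these definitions, give

$$|b|^2=-\tfrac34-w,\qquad U+V=2Cw-Z,\qquad UV=PSM.\tag{4.5}$$

In particular $w\le-3/4$. The $j$ and $b$ components of (4.1) are

$$V-U=m,\qquad 2(m-2i\omega)b=Su^2-Pv^2.\tag{4.6}$$

Appendix I solves the remaining equations. There are exactly two branches.

- **Planar branch**, with $J$ of rank one:
$$\omega=n=0,\qquad w=-1,\qquad m^2=\tfrac19Z^2+4\Gamma.\tag{4.7}$$
- **Precessing branch**, with $J$ of rank two. For a real $r\ne0$ such that $2\kappa^2r^2=-\Gamma$,
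$$\omega=\kappa r,\quad n=-Zr,\quad w=-1-3\kappa r^2,\quad m^2=\tfrac19Z^2-3\kappa(\kappa-1)r^2.\tag{4.8}$$
The two signs of $r$ are mirror images.

On either branch, a real root $m\ne0$ gives a critical point if and only if

$$\alpha\Delta\,\big[(1+\alpha)(2Cw-Z)+(\beta-1)m\big]>0.\tag{4.9}$$

The point is then unique up to rotation.

We next compute the eigenvalues. For a matrix $G$ commuting with $J$, put $\phi_G(\delta z)=\operatorname{tr}(G\,\delta J)$. This form vanishes on $z$ and $\mathcal Rz$, whose matrix parts are commutators with $J$. From $L\,\delta J=[Y,\delta J]+[\delta Y,J]$ we get

$$\phi_G\circ L=\phi_{[G,Y]},\qquad d\Pi\circ L=0.\tag{4.10}$$

As $G$ runs over a basis of the commuting matrices, these forms and $d\Pi$ are independent on $\mathcal V$. Indeed, the only linear relation among the entries of $\delta J$ is $\operatorname{tr}(\varepsilon\,\delta J)=0$. A dependence modulo $dQ$ would thus give $c\varepsilon+c'X+G=0$, and hence $c[\varepsilon,J]+c'\mu J=0$. The matrices $[\varepsilon,J]$ and $J$ are nonzero and orthogonal in the Euclidean inner product. So $c=c'=0$ and $G=0$.

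On the planar branch there is a basis in which $J$ is the matrix unit $e_{12}$ and $Y=\operatorname{diag}(\frac{\zeta+\mu}2,\frac{\zeta-\mu}2,0)$. The commuting matrices are spanned by $\mathbb 1,e_{33},e_{12},e_{13},e_{32}$. Thus (4.10) gives all six eigenvalues of $L-\mu$:

$$-\mu,\quad-\mu,\quad-\mu,\quad-2\mu,\quad-\tfrac32\mu\pm\tfrac12\zeta.\tag{4.11}$$

By (4.7), they are all negative exactly when $\mu>0$ and $\Gamma>0$.

On the precessing branch the commuting matrices are spanned by $\mathbb 1,J,J^2$. This gives four eigenvalues, and Appendix II gives the other two:

$$-\mu,\quad-\mu,\quad-2\mu,\quad-3\mu,\quad\tfrac12\Big(-\mu\pm\sqrt{\mu^2-48\omega^2}\Big).\tag{4.12}$$

These have negative real parts exactly when $\mu>0$ and $\Gamma<0$. Finally, (3.6) gives $\mu/H=3Dm/T$. We have obtained the full classification.

**Theorem 2.** *An expanding sink exists if and only if all of the following hold.*

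1. *$T\ne0$.*
2. *Either $\Gamma>0$, in which case $w,m^2$ are given by (4.7); or $\Gamma<0$, $\kappa\ne0$ and $m^2>0$, with $w,m^2$ given by (4.8).*
3. *Inequality (4.9) holds for the root $m$ that has the sign of $DT$.*

*The sink is unique up to rescaling, rotation and reflection. Its eigenvalues are (4.11) or (4.12) respectively, and its deceleration parameter is*

$$q=\frac{2W-3Dm}{T}.\tag{4.13}$$

*In particular, stable exponential inflation occurs exactly when, in addition, $3Dm=2W+T$.*

No sink is isotropic. The eigenvalues of $X$ are real and two of them differ by $\mu$, so the shear satisfies $\operatorname{tr}(K-H\mathbb 1)^2\ge\operatorname{tr}(X-H\mathbb 1)^2\ge\mu^2/2$.

### 4.3 Inflationary solutions

Consider the parabola $W=0$, that is $\alpha=\beta(\beta-2)/6$, for $0<|\beta|\le1$. On it

$$\Delta=-4\alpha,\quad D=2\alpha\beta^2,\quad T=-6\alpha\beta,\quad Z=0,\quad \Gamma=1,\quad m=-2\operatorname{sgn}\beta.$$

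Condition (4.9) reads $(1+\alpha)(2-\alpha)+2(\beta-1)\operatorname{sgn}\beta>0$, which holds throughout this range. So there is a planar sink, with

$$q=-2|\beta|.$$

The conditions of Theorem 2 are open. Stable power-law inflation therefore occurs on an open set of couplings. By the implicit function theorem, stable exponential inflation occurs along arcs through $(\alpha,\beta)=(5/24,-1/2)$ and $(-1/8,1/2)$.

At the first of these points the solution is

$$ds^2=-dt^2+e^{3Ht}dx_1^2+\Big(e^{Ht/2}dx_2+\sqrt{\tfrac57}\,e^{3Ht/2}dx_1\Big)^2+e^{2Ht}dx_3^2,\qquad A\propto e^{Ht/2}dx_1.\tag{4.14}$$

It can be checked directly. For $H=1$, the matrix $X$ has diagonal $(\frac32,\frac12,1)$ and the single off-diagonal entry $X_{21}=\sqrt{5/7}$, while $p=-1$ and $\theta=1$. By (3.3), $\Pi=0$, and $J$ has diagonal $(\frac12,-\frac12,0)$ with $J_{12}=-\frac7{10}X_{21}$ and $J_{21}=\frac12X_{21}$. Then $[X,J]=J$ and $Q=0$, as (3.4) requires.

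The tensor $K$ is positive definite, so every direction expands. The eigenvalues (4.11) are $-H(1,1,1,2,\frac32,\frac32)$.

We now show that an inflating sink needs a ghost. In general relativity with ordinary matter, the homogeneous kinetic form has exactly one negative direction, and we call any further one a ghost. The form (3.2) contains the term $\alpha|b|^2$. It also contains two copies of a binary form in $(k,l)$ with determinant $\Delta/16$. Hence there is a ghost whenever $\alpha<0$ or $\Delta<0$.

Suppose instead that $\alpha,\Delta>0$. Then $\alpha+\beta>0$, so $P,S>0$, $C>1$, $D>W>0$ and $-2<Z<0$. At a sink, $U+V>0$ and (4.5) give

$$|Z|>2C|w|>\tfrac32.$$

It follows that $|w|<1$ and $\kappa<0$. The sink is therefore precessing, and (4.8) gives $m^2<Z^2/9$, that is $3D|m|<2W$. Also, $|Z|>3/2$ gives $W>12\alpha(3\alpha+\beta)>6\alpha\beta$, so $T>0$. By (4.13), $q>0$.

**Corollary.** *If the homogeneous kinetic form has no ghost, every expanding sink decelerates.*

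Sinks with $\alpha,\Delta>0$ do exist. For $\beta=0$ and $0<\alpha<1/62$, (4.8) gives $m^2>0$ and $w>-5/6$, so (4.9) holds. This precessing sink has $q=2-\sqrt{(1-62\alpha)/(1-2\alpha)}$.

### 4.4 Global behavior for $|\beta-1|>|\alpha+1|$

This inequality is equivalent to $PS<0$. Choose $\omega=0$, replace $z$ by $\Phi z$, and use the time $d\tau=dt/\Phi$. Then (3.7) becomes $z'=\mathcal F(z)$, and $\tilde j=j\operatorname{sgn}P$ is monotone:

$$\tilde j'=|P||v|^2+|S||u|^2.\tag{4.15}$$

"Almost every" will refer to Lebesgue measure on the constraint surface $Q=0$. We use two standard theorems [15].

- *Centre-stable manifold theorem.* If an equilibrium has an eigenvalue with positive real part, the forward orbits that remain in a small neighborhood of it lie on a submanifold of positive codimension.
- *Poincaré–Bendixson theorem.* For a $C^1$ planar field with finitely many zeros, the limit set of a bounded half-orbit is a zero, a periodic orbit, or a union of zeros and orbits joining them.

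**Step 1: $\tilde j$ is unbounded for almost every solution.** Suppose it is bounded above. By (4.15), $|u|^2+|v|^2$ is integrable, so $j$ and $b$ converge. The pair $(u,v)$ obeys a linear system with bounded coefficients. Hence the solution exists for all $\tau>0$, and $u,v\to0$.

Rotate the limiting equilibrium so that $b$ is real. The linearized equations for the real and imaginary parts of $(u,v)$ have matrices

$$\begin{pmatrix}\zeta-Cd&Pd\\-Sd&Cd-\zeta\end{pmatrix},\qquad d=-\tfrac32j\pm b.$$

Their eigenvalues satisfy $\lambda^2=(\zeta-Cd)^2-PSd^2$. There is thus a positive eigenvalue unless $j=b=0$, and its eigenvector is tangent to $Q=0$.

Countably many neighborhoods from the centre-stable manifold theorem cover these unstable equilibria, so the solutions converging to them form a null set. If the limit has $j=b=0$, the conserved quantity $\operatorname{tr}J^2-\frac13(\operatorname{tr}J)^2$ vanishes. This quadratic form is not a multiple of $Q$, so that case is also a null set.

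**Step 2: the limit set lies on a surface.** Let $\tilde j\to\infty$, and let $\Lambda$ be the limit set of $z/|z|$ for the induced flow on the unit sphere. Since $\Pi$ and the spectrum of $J$ are conserved while $|z|\to\infty$, every point of $\Lambda$ has $\Pi=0$, nilpotent $J$ and $\tilde j\ge0$.

A nonzero nilpotent $J$ is not symmetric, so $(u,v)\ne0$ and $\tilde j'>0$ on $\Lambda$. As $\Lambda$ is invariant backward in time, it cannot meet $j=0$.

We may therefore divide by $j$ and use (4.5). The identity $(J^3)_{11}=0$ gives $b\bar u\bar v=-1-\frac32w+i\chi$ with $\chi$ real. Taking the squared modulus, we get

$$\chi^2-\tfrac14n^2+(w+1)\big[(w+1)^2+n^2\big]=0.\tag{4.16}$$

Conversely, since $UV<0$, the numbers $(w,n,\chi)$ determine $U$ and $V$, and then $(u,v,b)$ up to rotation.

The left side of (4.16) increases strictly from $-\infty$ to $\infty$ with $w$. So this surface is a plane with global coordinates $(n,\chi)$, smooth except at the origin. The origin is the planar critical point.

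**Step 3: the flow on this plane contracts area.** On the space $\Pi=\operatorname{tr}J=0$, the field $\mathcal F$ preserves the measure

$$\delta(\operatorname{tr}J^2)\,\delta(\det J)\,\delta(Q)\,d^7z.$$

This measure is invariant under scaling, because $7-2-3-2=0$, and under rotation. It therefore equals $|j|^{-1}dj\,d\varphi\,\Omega$, where $\varphi$ is the rotation angle and $\Omega$ is an area element on the plane.

Put $m=V-U$, which never vanishes here. Up to constants, integrating the first two delta functions over $b$ gives $1/|\chi|$. Integrating the third over $|u|^2,|v|^2$ at fixed product gives $1/|m|$. Hence

$$\Omega\ \propto\ \frac{dw\,dn}{|m\chi|}\ \propto\ \frac{dn\,d\chi}{|m|\,[3(w+1)^2+n^2]}.\tag{4.17}$$

By (4.16), the bracket is at least $|\chi^2-n^2/4|^{2/3}$. So bounded regions have finite area, even near the origin.

Let $f$ be the field induced on the plane by $\mathcal F/|j|$. The field $\mathcal F/|j|$ preserves $dj\,d\varphi\,\Omega$, and its $j$ component is $|m|j$. Therefore

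$$\operatorname{div}_\Omega f=-|m|<0.$$

This holds for $\chi\ne0$, and by continuity everywhere off the origin. A periodic orbit or a homoclinic loop would bound an invariant region of finite positive area. Neither can exist.

**Step 4: convergence.** By Section 4.2, the zeros of $f$ are the origin and at most two precessing points. The latter require $\Gamma<0$ and are sinks. The exceptional case $\kappa=\Gamma=0$ would force $C^2=1$, which is excluded by $PS<0$.

If $\Lambda$ contains a sink, the solution converges to it. Otherwise the origin is the only possible zero in the image of $\Lambda$. We can make $f$ smooth at the origin without changing its orbits, by multiplying it by a function that vanishes fast enough there.

Apply the Poincaré–Bendixson theorem in both time directions. Any orbit in the image of $\Lambda$ other than the origin would yield a periodic orbit or a homoclinic loop. Hence the solution converges to the origin. For $\Gamma<0$ the origin has a positive eigenvalue by (4.11), so this happens only on a null set.

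Combining this with (3.6) and the time reversal $z(t)\to-z(-t)$ proves the following.

**Theorem 3.** *Let $|\beta-1|>|\alpha+1|$ and $T\ne0$. For almost every solution, the normalized state converges, up to rotation, to a critical point with $\operatorname{sgn}j=\operatorname{sgn}m=\operatorname{sgn}P$. This point is planar if $\Gamma\ge0$ and precessing if $\Gamma<0$. If $PDT>0$, almost every solution begins in contraction and ends in expansion, with limiting deceleration parameter (4.13). If $PDT<0$, almost every solution begins in expansion and ends in contraction.*

At $(5/24,-1/2)$ we have $P=7/48$, $D=5/48$ and $T=5/8$, so the limit is (4.14). The convergence is exponential in the number $N$ of e-folds. Thus $d\ln H/dN=-(1+q)$ is integrable, and $H$ tends to a positive constant.

Consequently, **at these couplings almost every solution exists for all $t\in\mathbb R$, has bounded curvature scalars, bounces, and approaches the exponential inflation (4.14)**. The same holds on the nearby part of the arc $q=-1$, with the corresponding sink.

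In contrast, the half-line $\beta=-3\alpha$, $\alpha>0$, has $P>0$ and $D=-T=-9\alpha^2$. There almost every solution ends in contraction. The first entry marked stable in Table 1 of [1] lies on this half-line.

## 5 Concluding Remarks

The action (2.1) supports stable anisotropic inflation without a potential or a cosmological constant. This requires a tilted vector potential, which the ansatz of [1] excludes. Theorem 2 gives the necessary and sufficient conditions on the couplings. Theorem 3 shows that, for $|\beta-1|>|\alpha+1|$, an expanding sink attracts almost all solutions whenever it exists. The anisotropy of a sink never decays, and an inflating sink always comes with a ghost. These solutions therefore do not give a healthy replacement for dark energy.

All stability statements concern homogeneous fields of the form (3.1). We have not treated the curves $\alpha\Delta D=0$, the branch $A_t\ne0$, or the global dynamics for $|\beta-1|\le|\alpha+1|$. In view of [9–11], inhomogeneous perturbations may well be unstable.

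An added Einstein–Hilbert term changes (3.2) by terms of relative order $M_{\rm Pl}^2/A^2$, so (2.1) is also the large-field limit of the Turner–Widrow theory. On (4.14) the norm $|A|$ decays as $e^{-Ht}$, and that term would eventually matter. The subsequent evolution is a natural next problem.

## Appendix I

Here we solve (4.1) with $j=1$ and $m\ne0$. Given (4.6), the remaining equations are $\mathcal E_u=\mathcal E_v=0$, where

$$\mathcal E_u=(Z+i\omega-m)u-\tfrac32\xi+b\bar\xi,\qquad \mathcal E_v=(-Z+i\omega-m)v+\tfrac32\eta-b\bar\eta.$$

We have $u\bar\eta=U-C(w+in)$, $v\bar\xi=V-C(w-in)$ and $\operatorname{Im}(\eta\bar\xi)=-n$. Hence

$$\bar\eta\,\mathcal E_u+\bar\xi\,\mathcal E_v=(i\omega-m)(U+V-2Cw+Z)-i(\kappa n+Z\omega),$$

$$v\,\mathcal E_u+u\,\mathcal E_v=2b(2m-3i\omega+iCn)-2(m-i\omega)uv.$$

These two combinations have determinant $u\bar\eta-v\bar\xi=-m-2iCn\ne0$. Their vanishing is thus equivalent to $\mathcal E_u=\mathcal E_v=0$.

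With $U+V=2Cw-Z$, the first gives $\kappa n+Z\omega=0$. Since $(\kappa,Z)\ne(0,0)$, we can write $\omega=\kappa r$ and $n=-Zr$. Multiply the second by $(m-2i\omega)\bar u\bar v$, which is nonzero when $M>0$, and use (4.6). The imaginary and real parts give

$$r\,\big[6\kappa M+3(3+\gamma)w+2Z^2\big]=0,\tag{I.1}$$

$$2m^2(M+w)=r^2\big[4\kappa^2M+(Z^2-2\gamma w)(9+7\gamma)\big].\tag{I.2}$$

The relation $UV=PSM$ becomes

$$4w(w-\gamma)+Z^2-m^2-4(\gamma^2-Z^2)r^2=0.\tag{I.3}$$

**The case $r=0$.** Since $w\ne0$, equations (I.1)–(I.3) are equivalent to (4.7). We can take $u,v$ real, and then $uv=-1$ and $b=-1/2$. So $J$ and $Y$ are supported in the $(1,2)$ plane, and $J$ has rank one.

**The case $r\ne0$.** If $Z=0$, then (I.1) gives $w\in\{0,-1/2\}$, contradicting $w\le-3/4$. So $Z\ne0$ and $n\ne0$. If $J$ had rank one, its symmetric lower block would be $vu^T$, forcing $n=0$. Thus $J$ has rank two.

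The relation $[Y,J]=mJ$ then forces the eigenvalues of $Y$ to be $Z/3$ and $Z/3\pm m$. On the other hand, (3.5) gives

$$\operatorname{tr}Y^2=Z^2+2(\gamma-w)-2\omega^2,\qquad \det Y=Z\omega^2+\omega n.$$

Comparing the two, we find

$$m^2=\tfrac13Z^2+\gamma-w-\omega^2=\tfrac19Z^2-3\kappa(\kappa-1)r^2.\tag{I.4}$$

Hence $w=\Gamma-1+\kappa(2\kappa-3)r^2$. With these values the left side of (I.3) factors as

$$\big[2(2\kappa-3)^2r^2+\tfrac89Z^2\big]\,(2\kappa^2r^2+\Gamma).$$

The first factor is positive, which proves (4.8).

Conversely, (4.8) implies (I.3), (I.4) and

$$Z^2=3\kappa w+\tfrac32(3+\gamma),\quad M+w=\tfrac32(3+\gamma)r^2,\quad 3m^2=(9+8\gamma)w+\tfrac12(15+13\gamma).$$

Substitute these, using $3\kappa r^2=-(1+w)$. The bracket in (I.1) vanishes, and the bracket in (I.2) equals $3(3+\gamma)m^2$. So both equations hold.

**Existence of $u$ and $v$.** On either branch $M>0$, and the numbers

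$$U=\tfrac12(2Cw-Z-m),\qquad V=\tfrac12(2Cw-Z+m)$$

satisfy $UV=PSM$. They come from actual $u,v$ exactly when $SU+PV>0$.

This is necessary because $SU+PV=S^2|u|^2+P^2|v|^2$ and $m\ne0$. For sufficiency, suppose $PV>0$ and take $|v|^2=V/P$, $u=(w+in)/\bar v$, and $b$ from (4.6). The case $SU>0$ is symmetric. The resulting state solves (4.1), so $J$ is nilpotent and $Q=\frac\alpha2(U+V-2Cw+Z)=0$. Finally,

$$SU+PV=\frac{2\alpha}\Delta\big[(1+\alpha)(2Cw-Z)+(\beta-1)m\big],$$

which gives (4.9).

## Appendix II

Here we find the last two eigenvalues in (4.12), again with $j=1$. By (4.3) and (4.10), seven eigenvalues of $L$ on $\mathbb R^9$ are $2m,m,-m,0,0,-m,-2m$. The other two therefore satisfy

$$\lambda_1+\lambda_2=m,\qquad \lambda_1\lambda_2=6m^2-\tfrac12\operatorname{tr}L^2.$$

Differentiating (3.8) gives the following contributions to $\operatorname{tr}L^2$.

| Blocks of $L$ | Contribution |
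|---|---|
| $(u,v)$ with itself | $4Z^2+12\gamma+9+4\lvert b\rvert^2-4\omega^2$ |
| $b$ with itself | $-8\omega^2$ |
| $j$ with $(u,v)$ | $12PSw-(4Z+6C)(U+V)$ |
| $b$ with $(u,v)$ | $8PSw-4C(U+V)$ |

Summing and using (4.5), we get

$$\tfrac12\operatorname{tr}L^2=4Z^2+11\gamma+3-6\omega^2-4(3+\gamma)w.$$

The first equality in (I.4), together with $2\kappa w=3\Gamma-2\kappa$, then gives

$$\lambda_1\lambda_2=-2Z^2-5\gamma-3+2\kappa w=-6\Gamma=12\omega^2.$$

Thus $\lambda_{1,2}-m$ are the roots of $x^2+mx+12\omega^2$. Restoring $j$ gives (4.12).
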